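\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\bd}[1]{\dot{\bar{#1}}}

\title{Time averaging to analyze long-term flow rates\\ under ingress discarding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a queueing network with ingress discarding, the arrivals of a flow are turned away while one of its queues is above a threshold. Musacchio and Walrand proved that, under two conditions on the fluid model, the long-term departure rates exist and fall short of the fluid rates by an arbitrarily small fraction once the threshold is large. We give a short proof of this theorem. Discarding bounds the number of customers in the network, and most time windows carry little noise. Compactness gives nearly the fluid throughput on each such window, and we average over the windows. No Lyapunov function or return time estimate is needed, and one of the two conditions can be dropped. As an application we obtain the rates of a two-input, two-output switch in a few lines.
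\end{abstract}

\section{Introduction}

The network in this paper carries $F$ flows of customers. Each flow has renewal arrivals and a fixed route. Each station keeps one queue per flow and shares its service among these queues according to given weights. Under \emph{ingress discarding}, a new customer is refused if some queue of its flow is above a threshold $nh$. Here $h>0$ is fixed and $n$ is a scale factor.

The main theorem of Musacchio and Walrand \cite[Theorem~4]{MW} reduces the analysis of the long-term rates to that of a fluid model. Suppose that fluid trajectories are absorbed by a bounded set in a time proportional to their initial distance from it, and that after this time their vector of departure rates is $R$. Then, for every $\epsilon>0$ and all large $n$, the departure process $D$ of the stochastic network satisfies
\begin{equation}\label{goal}
\lim_{t\to\infty}\frac{D(t)}{t}\ \ge\ (1-\epsilon)R\qquad\text{a.s.}
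\end{equation}
from every initial state. Our purpose is to prove this more simply.

Two queues in series show the idea. A customer enters only if each queue holds at most $nh$ customers. From the first admission on, the network therefore holds at most $2nh+1$. There are no distant excursions of the queue lengths to control. Now watch the network over a window of length $nL$. If the arrival and service counts are nearly linear on the window, the network moves like a fluid trajectory with a bounded initial state. Its throughput is then close to $nLR$ when $L$ is large. By the law of large numbers, most windows are of this kind.

Compared with \cite{MW}, the argument changes in three ways.
\begin{itemize}
\item One deterministic fluid limit, with a fixed threshold and no residual times, replaces two families of fluid limits.
\item One integral inequality replaces the uniform integrability, drift and stopping time arguments.
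\item Absorption by a set is not assumed. Only a lower bound on the fluid departures is used.
\end{itemize}

The rest of this section outlines the proof, reviews earlier work and describes an example. Section~\ref{sec:prelim} gives the model, Section~\ref{sec:main} proves the theorem, and Section~\ref{sec:switch} treats the example. Section~\ref{sec:concl} concludes.

\subsection{Proof outline}

We call a time $s$ \emph{quiet} if the arrival and service counts are nearly linear, on the scale $n$, over a long window that starts at $s$. The inequality in \eqref{goal} follows from three statements about sample paths.
\begin{enumerate}
\item[(i)] For large $n$, most times are quiet (Lemma~\ref{lem:quiet}).
\item[(ii)] At every late quiet time the state lies in a set $B$ of size $O(n)$ (Lemma~\ref{lem:bounded}).
\item[(iii)] After a quiet time at which the state is in $B$, the next $nL$ units of time produce almost $nLR$ departures or more (Lemma~\ref{lem:window}).
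\end{enumerate}
Integrating (iii) over $s$ bounds the lower limit of $D(t)/t$.

Statement \eqref{goal} also says that the limit exists. This is a question about a single $n$, and it needs no estimates. By (i) and (ii) the process spends a positive fraction of its time in $B$. From $B$, a long gap in the arrivals empties the network. These two facts extend Birkhoff's theorem to every initial state (Lemmas~\ref{lem:doeblin} and~\ref{lem:ergodic}).

\subsection{Relation to prior work}

The model and the theorem are due to Musacchio and Walrand \cite{MW}; see also their earlier paper \cite{MW05}. We know of no other proof. They follow Dai's method \cite{Dai}, with one fluid limit for initial states near the absorbing set and another for states far from it. The second limit gives a drift inequality. A criterion of Meyn and Tweedie \cite{MT} turns it into a return time bound, and a stopping time argument compares throughput with elapsed time. They obtain a nonrandom limit from positive Harris recurrence. Neither recurrence nor nonrandomness is part of the statement of their Theorem~4, and we do not claim them.

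Several ideas used here are borrowed. The verification of the fluid equations in Lemma~\ref{lem:window} is the usual one \cite{Dai,MW}. Taking fluid limits over shifted windows of a long sample path is Bramson's technique \cite{Bramson}. Sample-path fluid arguments appear in work on rate stability \cite{Chen} and on adversarial networks \cite{Gamarnik}. Our inequality \eqref{burst} is a burstiness bound in the sense of Cruz \cite{Cruz}, with a slowly growing error added. Hahne \cite{Hahne} showed that round robin with large flow control windows gives nearly max-min fair rates. The minimum used in Section~\ref{sec:switch} is in the style of network calculus \cite{LBT}.

Emptying a network during a gap in the arrivals is the standard way to find petite sets \cite{MD,Dai}. We prove a weaker property, which holds however the scheduler updates its variables. Lemma~\ref{lem:ergodic} is a local version of the strong law under Doeblin's condition \cite[Chapter~V]{Doob}. Its proof uses the decomposition of Yosida and Hewitt \cite{YH}, together with \v{S}id\'ak's result \cite{Sidak} that the countably additive part of an invariant finitely additive measure is invariant. Zhdanok \cite{Zhdanok} relates such measures to Doeblin's condition. We include the short proofs of what we need.

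\subsection{Example network}\label{sec:example}

The switch of \cite[Section~1.3]{MW} has four stations and three flows, with routes $1\to3$, $1\to4$ and $2\to4$. Service times are exponential with mean $1$, the weights are equal, and each flow has Pareto interarrival times and arrival rate $0.6$. The fair rate of each flow is $1/2$. The second flow has two bottlenecks, so the natural absorbing set has to be enlarged in \cite{MW} to make the absorption time linear in the distance. We will not need to find such a set.

\section{Preliminaries}\label{sec:prelim}

We use the model of \cite[Section~2]{MW}. For any process $Y$, write $Y(s,t)=Y(t)-Y(s)$. The norm $|\cdot|$ is the $\ell^1$ norm, and inequalities between vectors hold componentwise.

A \emph{class} $k\in\{1,\dots,K\}$ consists of a flow and a station on its route. Let $K(f)$ be the set of classes of flow $f$, and $C(i)$ the set of classes at station $i$. Flow $f$ enters as class $f$ and visits each class of $K(f)$ once. Put $P_{kl}=1$ if class $l$ follows class $k$, and $P_{kl}=0$ otherwise. Class $k$ carries the weight $w_k>0$ of its flow.

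The interarrival times $\xi_f$ and service times $\eta_k$ form independent i.i.d.\ sequences of positive random variables, with finite means $1/\alpha_f$ and $m_k$. (Interarrival times that can vanish are covered at the end of the Appendix.) Each $\xi_f$ is unbounded and \emph{spread out}, which means that some convolution power of its law has an absolutely continuous component. Let $E_f$ and $S_k$ be the corresponding delayed renewal counting processes, and let $M=\operatorname{diag}(m_k)$.

Let $Q_k(t)$ be the number of class $k$ customers at time $t$. Let $T_k(t)$ be the service time given to the class by time $t$, and $D_k(t)$ its number of departures. Only the first customer in a queue is served. Let $\Lambda_f(t)$ count the admitted arrivals of flow $f$, with $\Lambda_k=0$ for $k>F$. Then
\begin{equation}\label{balance}
Q(t)=Q(0)+\Lambda(t)+(P^\top-I)D(t)\ge0,\qquad D_k(t)=S_k(T_k(t)).
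\end{equation}
The network obeys three rules.
\begin{enumerate}
\item[(N1)] \emph{Work conservation.} We have $\sum_{k\in C(i)}T_k(s,t)\le t-s$, with equality if station $i$ is nonempty throughout $[s,t]$.
\item[(N2)] \emph{Discarding.} A flow $f$ arrival at time $t$ is discarded if $Q_k(t-)>nh$ for some $k\in K(f)$. It is admitted if $Q_k(t-)<nh-o(n)$ for all $k\in K(f)$. Here $o(n)\ge0$ is a given function with $o(n)/n\to0$. Hysteresis bits decide the remaining cases.
\item[(N3)] \emph{Weighted service.} For some constant $c$, if $k,l\in C(i)$ and $Q_k>0$ throughout $[s,t]$, then $D_k(s,t)/w_k\ge D_l(s,t)/w_l-c$.
\end{enumerate}

\subsection{State description}

The state is $X=(Q,U,V,H)$. Here $U_f$ is the time to the next flow $f$ arrival, and $V_k$ is the residual time of the class $k$ service in progress, or $0$ if there is none. The component $H$ holds the hysteresis bits and the variables of the scheduler. As in \cite{MW}, $H$ takes finitely many values, $X$ is a right-continuous time-homogeneous Markov process, and the service rates are a function of the state:
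\begin{equation}\label{additive}
T_k(t)=\int_0^t\phi_k(X(s))\,ds,\qquad 0\le\phi_k\le1 .
\end{equation}
We write $\X$ for the state space and $\Pb_x$ for the law of the process started at $x$. The dependence on $n$ is left implicit.

\subsection{Fluid model}

A \emph{fluid trajectory} is a Lipschitz function $(\bar Q,\bar T,\bar\Lambda)$ on $[0,\infty)$ with the following properties. The functions $\bar T$ and $\bar\Lambda$ are nondecreasing and start at zero, and
\begin{equation}\label{fluidbalance}
\bar Q(t)=\bar Q(0)+\bar\Lambda(t)+(P^\top-I)\bar D(t)\ge0,\qquad\text{where }\bar D=M^{-1}\bar T .
\end{equation}
Moreover, wherever the derivatives exist:
\begin{enumerate}
\item[(F1)] $\sum_{k\in C(i)}\bd T_k\le1$, with equality if $\bar Q_k>0$ for some $k\in C(i)$;
\item[(F2)] $\bd\Lambda_f\le\alpha_f$, with equality if $\max_{k\in K(f)}\bar Q_k<h$, and $\bd\Lambda_f=0$ if $\max_{k\in K(f)}\bar Q_k>h$;
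\item[(F3)] $\bd D_k/w_k\ge\bd D_l/w_l$ if $k,l\in C(i)$ and $\bar Q_k>0$.
\end{enumerate}
Our only hypothesis on the fluid model concerns a vector $R\in\mathbb R_+^K$.
\begin{enumerate}
\item[(C)] For each $q<\infty$ there is $\kappa>0$ such that every fluid trajectory with $|\bar Q(0)|\le q$ satisfies $\bar D(t)\ge(t-\kappa)R$ for all $t\ge0$.
\end{enumerate}

The hypotheses of \cite[Theorem~4]{MW} imply (C). The fluid model there has a state $\bar X=(\bar Q,\bar U,\bar V,\bar H)$ and a variable threshold $\bar h$. The theorem assumes a constant $t_0$ and a nonempty closed bounded set $\mathcal E$ such that, for every solution and all $t\ge t_0\operatorname{dist}(\bar X(0),\bar h\mathcal E)$,
\begin{equation}\label{MWhyp}
\bar X(t)\in\bar h\mathcal E\quad\text{if }\bar h\ge0,\qquad\qquad M^{-1}\bd T(t)=R\quad\text{if }\bar h>0 .
\end{equation}
Each of our trajectories gives a solution of that model, equations (12)--(24) of \cite{MW}, with $\bar h=h$ and $\bar X(0)=(\bar Q(0),0,0,0)$. So the second condition in \eqref{MWhyp} alone gives (C), with $\kappa=t_0(1+q+h|e|)$ for any fixed $e\in\mathcal E$.

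\section{Fluid limit analysis}\label{sec:main}

We measure the noise on an interval $[s,t]$ by
\[
\Delta(s,t)=\bigl|E(s,t)-(t-s)\alpha\bigr|+\bigl|D(s,t)-M^{-1}T(s,t)\bigr| .
\]

\begin{definition}
A time $s$ is \emph{$\delta$-quiet} if $\Delta(s,t)\le\delta n$ for all $t\in[s,s+n/\delta]$.
\end{definition}

The \emph{lower density} of a set $G$ of times is $\liminf_{t\to\infty}\Leb(G\cap[0,t])/t$. We will use the following inequality, valid for any nonnegative nondecreasing function $Y$:
\begin{equation}\label{average}
\int_0^tY(s,s+r)\,ds=\int_t^{t+r}Y(s)\,ds-\int_0^rY(s)\,ds\le r\,Y(t+r).
\end{equation}

\subsection{Most times are quiet}

\begin{lemma}\label{lem:quiet}
For each $\delta>0$ there is $n_1$ such that, for all $n\ge n_1$ and all $x$, the $\delta$-quiet times have lower density at least $1-\delta$, $\Pb_x$-a.s.
\end{lemma}

\begin{proof}
Let $Z$ be one of the renewal processes $E_f$, $S_k$, and let $\beta$ be its rate. Fix an integer $b\ge2$. Put $z_0=0$, let $z_i$ be the time of renewal number $ib$, and let $\tilde Z$ interpolate linearly between the points $(z_i,ib)$. Let $v_Z(t)$ be the total variation of $u\mapsto\tilde Z(u)-\beta u$ on $[0,t]$. Since $|Z-\tilde Z|\le b$,
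\begin{equation}\label{burst}
|Z(s,t)-\beta(t-s)|\le2b+v_Z(s,t)\qquad(s\le t).
\end{equation}
The function $v_Z$ increases by $|b-\beta Y_i|$ on $[z_{i-1},z_i]$, where $Y_i=z_i-z_{i-1}$. The variables $Y_2,Y_3,\dots$ are i.i.d.\ with mean $b/\beta$. The strong law of large numbers therefore gives
\[
v_Z(t)/t\to\beta\,\Ex|1-\beta Y_2/b|\qquad\text{a.s.}
\]
As $Y_2$ is a sum of $b$ i.i.d.\ terms, this constant tends to $0$ as $b\to\infty$, by the law of large numbers in $L^1$. Choose $b$ so that the $F+K$ constants add up to at most $\delta^3/2$. This choice does not depend on $n$ or $x$.

The process $W(t)=\sum_fv_{E_f}(t)+\sum_kv_{S_k}(T_k(t))$ is nondecreasing. By \eqref{balance}, \eqref{burst} and $T_k(t)\le t$,
\[
\Delta(s,t)\le2b(F+K)+W(s,t),\qquad\limsup_{t\to\infty}W(t)/t\le\delta^3/2\quad\text{a.s.}
\]
Let $n\ge n_1=4b(F+K)/\delta$. If $s$ is not $\delta$-quiet, then $W(s,s+n/\delta)>\delta n/2$. By \eqref{average}, the set of such $s\le t$ has measure at most $2\delta^{-2}W(t+n/\delta)\le\delta t+o(t)$.
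\end{proof}

\subsection{Stochastic system confined to a bounded set}

Let $n\ge1$, and put $N=(Kh+1)n$ and $r=n/\delta$. Let $B$ be the set of states in which each flow has at most $N$ customers and all $U_f$ and $V_k$ are at most $r$.

By (N2), a flow has at most $Knh+1\le N$ customers just after one of them is admitted. Between admissions the number cannot grow. Hence
\begin{equation}\label{population}
\text{a flow has at most $N$ customers from its first admission on,}
\end{equation}
and it has at most $N$ at all times if $X(0)\in B$.

\begin{lemma}\label{lem:bounded}
There is $\delta_0>0$ such that the following holds for $\delta\le\delta_0$ and $n\ge1$. On every sample path, $X(s)\in B$ for all sufficiently large $\delta$-quiet times $s$.
\end{lemma}

\begin{proof}
Let $s$ be $\delta$-quiet, so that $\Delta(s,s+r)\le\delta^2r$. Then $E_f(s,s+r)\ge(\alpha_f-\delta^2)r>0$ for small $\delta$, and so $U_f(s)\le r$. We claim also that
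\begin{equation}\label{nostarve}
Q_k(s)>0\quad\Longrightarrow\quad D_k(s,s+r)\ge1 .
\end{equation}
Otherwise $Q_k>0$ throughout $[s,s+r]$, and (N3) gives $D_l(s,s+r)\le cw_l$ for every class $l$ at the same station $i$. By (N1),
\[
r=\sum_{l\in C(i)}T_l(s,s+r)\le\sum_{l\in C(i)}m_l(cw_l+\delta^2r).
\]
Since $r\ge1/\delta$, this implies $1\le\sum_lm_l(cw_l\delta+\delta^2)$, which is false for small $\delta$. Thus \eqref{nostarve} holds, and in particular $V_k(s)\le r$.

If a flow ever has an admission, \eqref{population} bounds its number of customers at all later times. If it has none, it has only finitely many service completions. By \eqref{nostarve}, it is then empty at every $\delta$-quiet time after the last of them.
\end{proof}

\subsection{Fluid model rates after a quiet time}

\begin{lemma}\label{lem:window}
Assume \textup{(C)}, and let $0<\epsilon<1$ and $q<\infty$. There are $L,\delta_1,n_2>0$ such that the following holds on every sample path, for $\delta\le\delta_1$ and $n\ge n_2$. If $s$ is $\delta$-quiet and $|Q(s)|\le qn$, then
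\[
D(s,s+nL)\ge(1-\epsilon)\,nLR .
\]
\end{lemma}

\begin{proof}
Take $\kappa$ from (C) and fix $L>\kappa/\epsilon$. Suppose that no $\delta_1$ and $n_2$ work. Then there are $\delta_j\to0$, $n_j\to\infty$, and sample paths with $\delta_j$-quiet times $s_j$, such that $|Q(s_j)|\le qn_j$ and the conclusion fails. We may assume that it always fails for the same class $k^*$. Necessarily $R_{k^*}>0$. On the $j$th path put
\[
Q^j(t)=\frac{Q(s_j+n_jt)}{n_j},\qquad Y^j(t)=\frac{Y(s_j,s_j+n_jt)}{n_j}\quad\text{for }Y=E,\Lambda,T,D .
\]
Quietness says that $|E^j(t)-t\alpha|+|D^j(t)-M^{-1}T^j(t)|\le\delta_j$ for $t\le1/\delta_j$.

Pass to a subsequence along which $Q^j(0)$, $T^j(t)$ and $\Lambda^j(t)$ converge for all rational $t$. We have
\[
0\le T^j_k(u,t)\le t-u,\qquad 0\le\Lambda^j_f(u,t)\le E^j_f(u,t)\to\alpha_f(t-u).
\]
So the limits extend to Lipschitz functions $\bar T$ and $\bar\Lambda$, with $\bd\Lambda_f\le\alpha_f$. By monotonicity the convergence is uniform on compact sets. By quietness and \eqref{balance}, $D^j$ and $Q^j$ converge in the same sense, and their limits satisfy \eqref{fluidbalance}. The inequality in (F1) follows from that in (N1).

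Each remaining part of (F1)--(F3) has strict inequalities for $\bar Q(t)$ as its premise. If they hold at $t$, they hold for $Q^j$ with a fixed margin on a fixed neighborhood of $t$, for all large $j$. On that neighborhood:
\begin{itemize}
\item if $\bar Q_k(t)>0$, equality holds in (N1) at the station of $k$, and (N3) holds for $D^j$ with $c/n_j$ in place of $c$;
\item if $\max_{k\in K(f)}\bar Q_k(t)>h$, then $\Lambda^j_f$ is constant, by (N2);
\item if $\max_{k\in K(f)}\bar Q_k(t)<h$, then $\Lambda^j_f-E^j_f$ is constant, by (N2) and $o(n_j)/n_j\to0$.
\end{itemize}
Letting $j\to\infty$ and differentiating gives (F1)--(F3).

The limit is thus a fluid trajectory with $|\bar Q(0)|\le q$. It satisfies $\bar D_{k^*}(L)\le(1-\epsilon)LR_{k^*}<(L-\kappa)R_{k^*}$, which contradicts (C).
\end{proof}

\subsection{Existence of time averages}

The next two lemmas serve only to replace a lower limit by a limit. They do not involve the fluid model, and they are proved in the Appendix.

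\begin{lemma}\label{lem:doeblin}
Fix $n\ge1$ and $\delta>0$. There are $\tau,\theta>0$ with the following property:
\begin{equation}\label{doeblin}
\text{if measurable sets $A_i$ increase to $\X$, then }\inf_{y\in B}\Pb_y(X(\tau)\in A_i)\ge\theta\text{ for some $i$.}
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:ergodic}
Suppose that \eqref{doeblin} holds and that $\{s:X(s)\in B\}$ has positive lower density $\Pb_x$-a.s. Then $t^{-1}\int_0^t\phi(X(s))\,ds$ converges $\Pb_x$-a.s.\ for each bounded measurable $\phi$.
\end{lemma}

\subsection{Long-term rates}

Since \eqref{MWhyp} implies (C), the following result contains Theorem~4 of \cite{MW}.

\begin{theorem}\label{thm:main}
Assume \textup{(C)}. For every $\epsilon>0$ there is $n_c$ such that, for all $n\ge n_c$ and all $x\in\X$,
\[
\lim_{t\to\infty}\frac{D(t)}{t}\ \text{ exists and is at least }\ (1-\epsilon)R,\qquad\Pb_x\text{-a.s.}
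\]
\end{theorem}

\begin{proof}
We may assume $\epsilon<1$. Take $L,\delta_1,n_2$ from Lemma~\ref{lem:window}, applied with $\epsilon/2$ and $q=F(Kh+1)$. Put $\delta=\min(\epsilon/2,\delta_0,\delta_1)$, take $n_1$ from Lemma~\ref{lem:quiet}, and let $n\ge n_c=\max(1,n_1,n_2)$.

Let $G$ be the set of $\delta$-quiet times $s$ with $X(s)\in B$. By Lemmas~\ref{lem:quiet} and~\ref{lem:bounded}, its lower density is a.s.\ at least $1-\epsilon/2$. By \eqref{average} and Lemma~\ref{lem:window},
\[
D(t+nL)\ \ge\ \frac1{nL}\int_0^tD(s,s+nL)\,ds\ \ge\ (1-\epsilon/2)\Leb(G\cap[0,t])\,R .
\]
Hence $\liminf D(t)/t\ge(1-\epsilon/2)^2R\ge(1-\epsilon)R$ a.s.

By \eqref{additive} and Lemmas~\ref{lem:doeblin} and~\ref{lem:ergodic}, $T(t)/t$ converges a.s. The strong law for $S_k$ gives $D_k(t)=T_k(t)/m_k+o(t)$ a.s., so $D(t)/t$ converges as well.
\end{proof}

\section{Analysis of the switch}\label{sec:switch}

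To treat the switch, we check (C) for an explicit vector of rates in an arbitrary network. For a class $k$ at station $i$, put $\sigma_k=w_k/\sum_{l\in C(i)}m_lw_l$. Let $\rho_f$ be the least of $\alpha_f$ and the numbers $\sigma_k$, $k\in K(f)$.

\begin{theorem}\label{thm:share}
Condition \textup{(C)} holds with $R_k=\rho_f$ for $k\in K(f)$.
\end{theorem}

\begin{proof}
If $\bar Q_k>0$, then (F1) and (F3) give $1=\sum_{l\in C(i)}m_l\bd D_l\le\bd D_k/\sigma_k$, so $\bd D_k\ge\sigma_k$.

Let $k_1,\dots,k_p$ be the classes of flow $f$ in order. Put $y_0=\bar\Lambda_f$ and $y_j=y_{j-1}-\bar Q_{k_j}$. By \eqref{fluidbalance}, $\bar D_{k_j}-y_j$ is a nonnegative constant. Let
\[
y=\min_{0\le j\le p}(y_j+j\gamma),\qquad\gamma=h/(p+1).
\]
This function is Lipschitz, and at almost every time $\dot y=\dot y_j$ for an index $j$ that attains the minimum. If $j\ge1$, comparison with $j-1$ gives $\bar Q_{k_j}\ge\gamma>0$, so $\dot y\ge\sigma_{k_j}$. If $j=0$, comparison with $p$ gives $\sum_{k\in K(f)}\bar Q_k\le p\gamma<h$, so $\dot y=\alpha_f$ by (F2). In both cases $\dot y\ge\rho_f$. Therefore, for $k\in K(f)$,
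\[
\bar D_k(t)\ge y(t)-h\ge\rho_ft-|\bar Q(0)|-h.\qedhere
\]
\end{proof}

In the network of Section~\ref{sec:example}, $\rho_f=1/2$ for all three flows. By Theorem~\ref{thm:main}, every class has long-term rate at least $(1-\epsilon)/2$ when $n$ is large. This is Theorem~5 of \cite{MW}. For two queues in series the same argument gives the rate $\min(\alpha_1,1/m_1,1/m_2)$, whether or not the bottleneck is unique.

\section{Conclusion}\label{sec:concl}

Ingress discarding keeps the queue lengths of order $n$ by itself, so the fluid model is not needed for stability. It is needed only for the throughput over one window, and averaging carries this to the long term. The lower bound on the rates uses neither the Markov property nor the assumption that interarrival times are unbounded and spread out. These enter only in the proof that the limit exists.

\section*{Appendix}

We use one classical result of renewal theory.

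\begin{fact}[{\cite[Section~VII.1]{Asmussen}}]\label{fact:renewal}
Suppose that the interarrival time $\xi$ of a renewal process is spread out and has finite mean $1/\alpha$. As $t\to\infty$, the law of the time from $t$ to the next renewal converges in total variation to the law with density $\alpha\Pb(\xi>u)$, $u>0$.
\end{fact}

\begin{proof}[Proof of Lemma~\ref{lem:doeblin}]
Increasing $r$ only enlarges $B$, so we may assume that $\Pb(\eta_k\le r)>0$ for all $k$. Let $\nu$ be the product over the flows of the limit laws in Fact~\ref{fact:renewal}. Put $a=FNKr$ and $\Gamma=(a,\infty)^F$. Then $p=\nu(\Gamma)>0$, because the interarrival times are unbounded.

The arrival processes are independent, and under $\Pb_y$, $y\in B$, each is a zero-delayed process shifted by at most $r$. By Fact~\ref{fact:renewal} we can fix $t$ such that
\[
|\Pb_y(U(t)\in\cdot\,)-\nu(\cdot)|\le p/4\qquad\text{for all }y\in B.
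\]
By comparison with zero delays, we can then fix $J$ such that $\Pb_y(|E(t)|>J)\le p/4$ for all $y$. Let $\mathcal S$ be the event that the first $\lceil FN\rceil+J$ new service times of every class are at most $r$. It is independent of the arrivals, and its probability is positive and does not depend on $y$.

Suppose that $X(0)\in B$, that $\mathcal S$ occurs, that $|E(t)|\le J$ and that $U(t)\in\Gamma$. At time $t$ there are at most $FN$ customers. Each needs at most $K$ more services, and each of these takes at most $r$. The remaining work is thus at most $a$. No customer arrives in $(t,t+a]$, and by (N1) work is done at rate at least $1$ while any remains. So the network is empty at time $\tau=t+a$, and $U(\tau)=U(t)-a\mathbf 1$.

Now let $A_i\uparrow\X$. Let $\Gamma_i$ be the set of $u\in\Gamma$ such that $A_i$ contains every empty state with $U=u-a\mathbf 1$. There are finitely many such states for each $u$, since they differ only in $H$. Hence $\Gamma_i\uparrow\Gamma$, and $\nu(\Gamma_i)\ge3p/4$ for some $i$. For this $i$ and all $y\in B$,
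\[
\Pb_y(X(\tau)\in A_i)\ge\Pb(\mathcal S)\,\Pb_y\bigl(U(t)\in\Gamma_i,\ |E(t)|\le J\bigr)\ge\Pb(\mathcal S)\,p/4=:\theta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ergodic}]
Let $\Omega_0$ be the event that the averages do not converge, and let $g(y)=\Pb_y(\Omega_0)$. This event is invariant under time shifts. The Markov property and L\'evy's zero-one law give
\begin{equation}\label{levy}
g(X(s))=\Pb_x\bigl(\Omega_0\mid X(u),\,u\le s\bigr)\to1_{\Omega_0}\qquad\text{in }L^1(\Pb_x).
\end{equation}
Let $\operatorname{LIM}$ be a Banach limit. For bounded measurable $\psi$, define
\[
\lambda(\psi)=\operatorname*{LIM}_{j\to\infty}\ \frac1j\int_0^j\Ex_x\bigl[1_{\Omega_0}\,\psi(X(s))\bigr]\,ds .
\]
This is a positive linear functional, and we write $\lambda(A)=\lambda(1_A)$. If $\Pb_x(\Omega_0)>0$, then $\lambda(B)>0$ by Fatou's lemma and the density assumption. So it suffices to prove that $\lambda(B)=0$.

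Let $\Pi$ be the transition kernel of $X$ over time $\tau$. We have
\begin{equation}\label{lambda}
\lambda(1-g)=0,\qquad\lambda(\Pi\psi)=\lambda(\psi).
\end{equation}
The first identity follows from \eqref{levy}. For the second, the Markov property gives
\[
\Ex_x\bigl[g(X(s))\,\Pi\psi(X(s))\bigr]=\Ex_x\bigl[g(X(s))\,\psi(X(s+\tau))\bigr].
\]
Use \eqref{levy} to replace $g(X(s))$ by $1_{\Omega_0}$ on both sides, and average over $s$.

Let $\pi(A)$ be the infimum of $\sum_i\lambda(G_i)$ over all countable measurable partitions $\{G_i\}$ of $A$. This is a measure: partitions of disjoint sets can be joined, and refining a partition does not increase the sum. It is the largest measure that is at most $\lambda$ on every set. By \eqref{lambda}, the measure $\pi\Pi$ satisfies $\pi\Pi(A)\le\lambda(\Pi1_A)=\lambda(A)$, so $\pi\Pi\le\pi$. The two have the same finite mass, and hence $\pi\Pi=\pi$.

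Suppose that $\pi\ne0$, and start the process from $\pi$, normalized. Then the integrals of $\phi(X(s))$ over the intervals $[j\tau,(j+1)\tau]$ form a bounded stationary sequence. Birkhoff's ergodic theorem gives $\pi(g)=0$. But also $\pi(1-g)\le\lambda(1-g)=0$, a contradiction. Thus $\pi=0$.

Finally, let $\{G_i\}$ be any countable measurable partition of $\X$, and put $A_i=G_1\cup\dots\cup G_i$. For the index $i$ given by \eqref{doeblin},
\[
\theta\lambda(B)\le\lambda(\Pi1_{A_i})=\lambda(A_i)\le\sum_j\lambda(G_j).
\]
Taking the infimum over partitions gives $\theta\lambda(B)\le\pi(\X)=0$.
\end{proof}

\paragraph{Simultaneous arrivals.}
Theorem~\ref{thm:main} remains true if $\Pb(\xi_f=0)>0$ is allowed. Flow $f$ then arrives in batches, which are admitted or discarded whole. Their sizes are i.i.d.\ copies of a geometric variable $\zeta$, independent of the batch times. Lemmas~\ref{lem:quiet}, \ref{lem:window} and~\ref{lem:ergodic} are unchanged, with $\tilde Z$ jumping by $b$ when $z_i=z_{i-1}$. In the proof of Lemma~\ref{lem:doeblin}, let $J$ bound the number of batches, and add to $\mathcal S$ the condition that the first $J$ batches of each flow have size one.

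It remains to replace \eqref{population} in Lemma~\ref{lem:bounded}. Let $\Phi$ be the number of service completions still due to the flow $f$ customers present, and let $\Psi=(\Phi-KN)^+$. By (N2), $\Psi$ increases only when a batch larger than $n$ is admitted, and then by at most $K$ times the size of the batch. If $s$ is $\delta$-quiet and $\Psi(s)\ge1$, then by \eqref{nostarve} some completion in $(s,s+r]$ lowers $\Psi$ by one. Apply \eqref{average} to the count of such completions. It shows that these times $s$ have upper density at most $rK\alpha_f\Ex[\zeta1_{\{\zeta>n\}}]$ a.s., and for fixed $\delta$ this tends to $0$ as $n\to\infty$. Replace $N$ by $KN+n$ in the definition of $B$. For large $n$, the $\delta$-quiet times with $X(s)\in B$ then have lower density at least $1-2\delta$. The proof of Theorem~\ref{thm:main} now applies with $\delta\le\epsilon/4$ and $q=F(K^2h+K+1)$.

\end{document}
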